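\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prod}{\mathcal{P}}
\newcommand{\proofof}[1]{\begin{center}\textbf{Proof of #1}\end{center}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\title{Balancing Task Allocation with a Single Price Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{center}
\begin{minipage}{0.9\textwidth}
\textit{A firm wants to share randomly arriving tasks among workers efficiently and with equal expected workloads. Highsmith (2026) proves that a pseudomarket with unequal budgets can do so, and that in large random markets it gives workers nearly their maximum welfare. I give short, elementary proofs of both results. Existence follows from minimizing the largest workload and cutting prices once, with no fixed point or duality theorem. The large-market result follows from sorting tasks by price and taking one union bound. The same prices give his efficiency theorems and productivity bound, so all five of his main-text theorems are recovered at full strength. The proofs also extend existence to worker-specific workloads and, for i.i.d.\ valuations, remove his limit on the growth of task types.} (JEL D47)
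\end{minipage}
\end{center}

\section{Introduction}

Tasks reach a firm one at a time, and each must be handed to a worker on arrival. The firm requires \textit{balance}: every worker should expect the same workload. Taking turns, or Rotation, ignores what workers want. Highsmith (2026) replaces it with the Dynamic Pseudomarket Mechanism (DPM), under which workers buy probability shares of future tasks and budgets are chosen to equalize workloads.

His paper has two central results. The first is that the required equilibrium exists (Theorem \ref{thm:existence}), which makes DPM efficient and balanced (Theorems \ref{thm:welfare} and \ref{thm:efficient}). His proof truncates demand, verifies the hypotheses of Berge's theorem, applies Kakutani's theorem to a joint adjustment of prices and budgets, and then deals with fixed points on the boundary. The second is that a productivity bound derived for two task types (Theorem \ref{thm:binary}) stays conservative with many types (Theorem \ref{thm:general}). That proof builds trading cycles, orders worker--task pairs, splits the order by mass, and derives a rank estimate from a tuned counting argument.

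I prove these theorems, under their original numbers, from one fact: at given prices, a worker buys only the tasks with the best ratio of value to price.

For existence, look at all allocations that some prices support, and pick one whose largest workload is as small as possible and is carried by as few workers as possible. If anyone carries less, discount the busiest workers' tasks until some other worker wants one. Handing her a little of it contradicts the choice. Budgets appear only at the end, as the cost of each worker's bundle.

For large markets, a worker who buys a task that she values little must also value every cheaper task little. If this happens often, many workers all dislike the same large set of cheap tasks. With independently drawn workers, such a coincidence is exponentially unlikely.

\subsection*{Running Example}

An agency has two caseworkers and one period. The case is of type $x$ with probability $3/4$ and of type $y$ otherwise, and both types count equally. Worker 1 values $(x,y)$ at $(3,1)$ and worker 2 at $(2,1)$. At prices $(3,1)$ per expected case, worker 1 is willing to hold all of $x$ and worker 2 all of $y$. Their workloads are $3/4$ and $1/4$.

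Now cut the price of $x$ to $2$. Worker 1 still wants $x$, and worker 2 becomes indifferent. Passing one third of $x$ to worker 2 equalizes workloads, and budgets $1$ and $3/4$ make the result an equilibrium. A general market may need many such moves, but the proof only has to show that one more move is available whenever workloads differ.

\subsection*{Literature Contribution}

\textbf{Pseudomarkets.} Markets in probability shares go back to Hylland and Zeckhauser (1979). The model, the mechanism, the bound, and the statements of Theorems \ref{thm:existence}--\ref{thm:general} and Corollary \ref{cor:ic} belong to Highsmith (2026). The shortest earlier route to existence that I know of passes through Schumacher (2018), who identifies Pareto efficient allocations having prescribed row sums with solutions of an optimal transport problem. Here that problem has the logarithms of valuations as coefficients, and linear programming duality supplies the prices. My proof needs only that a continuous function attains its minimum on a compact set. Unlike the transport formulation, it does not require workload to be conserved when a task changes hands.

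\textbf{Fair Division.} Rescaling a set of prices until a new buyer is indifferent is a standard algorithmic step (Devanur et al.\ 2008; Barman et al.\ 2018). Closest to my argument, Garg et al.\ (2024) alternate this step with transfers to balance the numbers of indivisible chores. Bai and G\"olz (2022) equalize agents' chances of receiving a random item with nonatomic values, both by Sperner's lemma and by repeated rescaling. I borrow the step and use it once, at an extremal allocation, so no transfer paths, termination proof, or limit argument are needed. For ex-post efficiency, Highsmith adapts a perturbation argument of Benad\`e et al.\ (2024). I use the classical welfare weights of Negishi (1960), as Bai and G\"olz do.

\textbf{Random Markets.} Che and Tercieux (2018) show that efficient matchings approach maximum welfare by ruling out large independent sets in a random bipartite graph. Highsmith carries this strategy over to fractional allocations with a union bound, and I keep that strategy. My contribution is to read the forbidden set directly from prices, after which the crudest count suffices. My proof of Theorem \ref{thm:binary} condenses his covariance argument and claims no new idea.

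\textit{Roadmap:} Section 2 fixes the model. Section 3 treats existence and efficiency, Section 4 treats productivity, and Section 5 concludes. The appendices contain the proofs.

\section{Preliminaries}

\textbf{Agents and Objects.} There are $n$ workers $i\in I$, finitely many task types $x\in X$, and periods $t=1,\dots,T$. Independently across periods, the task arriving at $t$ has type $x$ with probability $F_t(x)>0$. Type $x$ has weight $w^x\in(0,1]$, and worker $i$ values it at $v_i(x)>0$. Write
\[
f^x:=\frac1T\sum_t F_t(x),\qquad f(Z):=\sum_{x\in Z}f^x,\qquad W_F:=T\sum_x f^xw^x .
\]

\textbf{Interim Allocations.} The number $q_{i,t}^x\ge0$ is $i$'s share of $x$ should it arrive at $t$. The allocation $q$ is \textit{feasible} if $\sum_i q_{i,t}^x\le1$ for all $(x,t)$. Worker $i$'s utility and workload are
\[
u_i(q_i):=\sum_{t,x}F_t(x)v_i(x)q_{i,t}^x,\qquad L_i(q_i):=\sum_{t,x}F_t(x)w^xq_{i,t}^x .
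\]

\textbf{Ex-Post Allocations.} An ex-post allocation $a$ gives each realized task to at most one worker, with $a_{i,t}^x=1$ if $i$ receives $x$ at $t$ and $a_{i,t}^x=0$ otherwise. The total value and total weight of $i$'s tasks are $U_i(a_i)$ and $W(a_i)$.

\textbf{Desiderata.} A feasible $q$ is \textit{interim efficient} if no feasible allocation Pareto dominates it under $(u_i)$. An allocation is \textit{interim balanced} if $L_i(q_i)=W_F/n$ for all $i$. An ex-post allocation is \textit{ex-post efficient} if no assignment of the same realized tasks Pareto dominates it under $(U_i)$. A mechanism's \textit{expected imbalance} is $\pi^W:=\frac1n\sum_i\E|W(a_i)-W_F/n|$. It is \textit{asymptotically ex-post balanced} if, when the sequence $F_1,\dots,F_T$ is repeated $k$ times, $W(a_i)/k\to W_F/n$ in probability as $k\to\infty$ for every $i$.

\section{The Dynamic Pseudomarket Mechanism}

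Valuations are fixed in this section. Appendix \ref{app:theory} contains the proofs.

\subsection{Existence}

\textbf{Balanced Equilibria.} A \textit{balanced equilibrium} consists of prices $p_t^x\ge0$, ratios $r_i\ge0$ (inverse budgets), and an interim balanced $q$ such that, for each $i$ and each bundle $q_i'\ge0$,
\[
r_i\,p\cdot q_i\le1,\qquad\text{and}\qquad u_i(q_i')>u_i(q_i)\ \Longrightarrow\ r_i\,p\cdot q_i'>1 .
\]
It is \textit{market clearing} if $\sum_iq_{i,t}^x=1$ whenever $p_t^x>0$.

\textbf{Supporting Prices.} Given one price $P^x>0$ for each type, let $\lambda_i:=\max_x v_i(x)/P^x$. Worker $i$ \textit{demands} the types that attain this maximum. She \textit{holds} $x$ if $q_{i,t}^x>0$ for some $t$. I say that $P$ \textit{supports} $q$ if $\sum_iq_{i,t}^x=1$ for all $(x,t)$ and workers hold only types they demand. In that case,
\begin{equation}\label{eq:support}
v_i(x)\le\lambda_iP^x\quad\text{for all }i,x,\qquad\text{with equality if $i$ holds $x$.}
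\end{equation}

\begin{theorem}\label{thm:existence}
\textit{(Existence)} Every market has a market-clearing balanced equilibrium.
\end{theorem}

The price cut in the running example works in general. The busiest workers still demand their tasks because all of those tasks receive the same discount. The others still demand theirs because the cut stops at the first indifference.

\begin{remark}
The proof equalizes any workloads $L_i(q_i)$ that are continuous, strictly increasing in each coordinate, and zero at the empty bundle. Weights may therefore differ across workers, and workload may be nonlinear.
\end{remark}

\subsection{Efficiency and Balance}

\textit{Algorithm: Dynamic Pseudomarket Mechanism}
\begin{enumerate}
\item Select a market-clearing balanced equilibrium $(p,r,q)$.
\item If $x$ arrives at $t$, draw its recipient from $(q_{i,t}^x)_{i\in I}$, independently of the past.
\end{enumerate}

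The remaining theorems hold for every selection, because every equilibrium has supporting prices.

\begin{lemma}\label{lem:support}
\textit{(Supporting Prices)} Some $P$ supports $q$ if either (a) $q$ is the allocation of a market-clearing balanced equilibrium, or (b) $q$ is interim efficient and interim balanced.
\end{lemma}

\begin{theorem}\label{thm:welfare}
\textit{(First Welfare Theorem)} Market-clearing balanced equilibrium allocations are interim efficient.
\end{theorem}

\begin{theorem}\label{thm:efficient}
\textit{(Efficiency and Balance)} DPM satisfies interim and ex-post efficiency, interim balance, and asymptotic ex-post balance. Its expected imbalance is at most $\sqrt{T/n}$.
\end{theorem}

By \eqref{eq:support}, each task goes to a worker with the largest $v_i(x)/\lambda_i$. DPM therefore maximizes the same weighted sum of utilities whichever tasks arrive.

\section{Connecting Efficiency to Productivity}

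Valuations are now random, and the equilibrium selection is any measurable function of them. Appendix \ref{app:productivity} contains the proofs.

\subsection{Setup}

Worker $i$'s productivity in $x$ at $t$ is an integrable variable $Y_{i,t}^x=\beta_i^x+\xi_{i,t}^x\ge0$. The pairs $(v_i,\beta_i)$ are i.i.d.\ across workers. The shocks $\xi$ have mean zero and are independent of $(v,\beta)$. Arrivals and the mechanism's random draws are independent of $(v,\beta,\xi)$. Each $v_i$ is continuously distributed, so ties have probability zero, and the support of each $v_i(x)$ has supremum $\bar V<\infty$.

In the \textit{i.i.d.\ model}, the pairs $(v_i(x),\beta_i^x)$ are also i.i.d.\ across $x$, their law does not depend on market size, and $\log v_i(x)$ has a log-concave density. Highsmith states his theorems in this model and extends them to correlated valuations in an appendix. I cover both versions.

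\begin{assumption}\label{as:linear}
\textit{(Linear Specification)} A mechanism $\pi$ with realized allocation $a$ has expected productivity $\Prod(\pi)=\E\big[\frac1T\sum_{i,t,x}a_{i,t}^xY_{i,t}^x\big]$.
\end{assumption}

\begin{assumption}\label{as:monotone}
\textit{(Positive Monotonic Correlation)} $\E[Y_{i,t}^x\mid v]=\psi(v_i(x))$ for a single strictly increasing function $\psi$.
\end{assumption}

In the i.i.d.\ model such a function exists automatically, and only its monotonicity is assumed. Let $\theta_i^x:=\frac1T\sum_tF_t(x)q_{i,t}^x$ be the mass of type $x$ that $i$ receives. Rotation, $\pi_R$, cycles through the workers in a uniformly random order. Averaging over arrivals, draws, and shocks gives
\begin{equation}\label{eq:prod}
\Prod(\pi_{DPM})=\E\sum_{i,x}\theta_i^x\beta_i^x,\qquad \Prod(\pi_R)=\sum_xf^x\,\E\beta_1^x .
\end{equation}

\subsection{Binary Case}

Let $X=\{x,y\}$, $V_i:=v_i(x)/v_i(y)$, and $B_i:=\mathbf 1\{V_i>1\}$. The firm observes five moments: $G:=\Pr(B_i=1)\in(0,1)$, and $g^z_j:=\E[\beta_i^z\mid B_i=j]$ for $z\in X$ and $j\in\{0,1\}$. Put
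\[
N^z:=\frac{W_F}{nw^z},\qquad \kappa:=\frac{Tf^x}{N^x},\qquad \eta_k:=\min\{1,\max\{0,\kappa-k+1\}\},
\]
and let $h_k$ be the probability that a Binomial$(n,G)$ variable is at least $k$. Highsmith's bound is
\[
\underline\Prod:=\frac1T\sum_{k=1}^n\Big\{\eta_kN^x\big[h_kg_1^x+(1-h_k)g_0^x\big]+(1-\eta_k)N^y\big[h_kg_1^y+(1-h_k)g_0^y\big]\Big\}.
\]
It is \textit{estimable}, meaning that it depends only on the five moments and on $(n,F,w)$.

\begin{theorem}\label{thm:binary}
\textit{(DPM's Expected Productivity)} Let $|X|=2$ and let Assumption \ref{as:linear} hold. Suppose that $\E[\beta_i^x\mid V_i]$ is non-decreasing and $\E[\beta_i^y\mid V_i]$ is non-increasing in $V_i$, as is the case in the i.i.d.\ model under Assumption \ref{as:monotone}. Then
\[
\Prod(\pi_{DPM})\ge\underline\Prod\ge\Prod(\pi_R).
\]
\end{theorem}

\subsection{General Case}

Consider markets with $|X|=\ell$ types and $n=n(\ell)$ workers, where $n(\ell)$ is strictly increasing.

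\begin{assumption}\label{as:diversity}
\textit{(Weak Diversity)} For constants $\bar\rho$ and $c$ and every $\ell$: (i) $f^x\le\bar\rho/\ell$ for all $x$; (ii) $\ell\le cn$; and (iii) $w^x=1$ for all $x$.
\end{assumption}

The \textit{correlated model} replaces the restrictions of the i.i.d.\ model with two conditions.
\begin{enumerate}
\item[(C1)] For a constant $C\ge1$ and all $0\le k<\ell$: given the set of a worker's $k$ favorite types, each remaining type is her next favorite with probability at least $1/(C\ell)$.
\item[(C2)] For each fixed $K$, her $(K+1)$-th highest valuation $v_i^{(K+1)}$ tends to $\bar V$ in probability as $\ell\to\infty$.
\end{enumerate}

For $b<\bar V$, let $M_b:=\sum_{i,x}\theta_i^x\mathbf 1\{v_i(x)\le b\}$. This is the fraction of tasks that go to a worker who values them at $b$ or less.

\begin{proposition}\label{prop:welfare}
\textit{(Welfare Convergence)} Let Assumption \ref{as:diversity} hold in either model, and fix $b<\bar V$ and $\epsilon\in(0,1)$. With probability tending to one, every interim efficient and interim balanced allocation has $M_b\le2\epsilon$.
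\end{proposition}

Write $\pi^\ell_{DPM}$ for DPM in the $\ell$-th market. Write $\pi^{2,\ell}_{DPM}$ for DPM with $n(\ell)$ workers and two unit-weight types, where the law of a worker's valuations is fixed and $\psi$ is unchanged.

\begin{theorem}\label{thm:general}
\textit{(General Robustness)} Let Assumptions \ref{as:linear}--\ref{as:diversity} hold in either model. For all sufficiently large $\ell$,
\[
\Prod(\pi^\ell_{DPM})>\Prod(\pi^{2,\ell}_{DPM}).
\]
\end{theorem}

The incentive result follows as well. Let $\hat u_i^\ell$ be $n/T$ times the supremum of $i$'s interim gains from misreporting, when the others report truthfully.

\begin{corollary}\label{cor:ic}
\textit{(Approximate Incentive Compatibility)} Let Assumption \ref{as:diversity} hold in either model. If the equilibrium selection is anonymous, then $\hat u_i^\ell\to0$ in probability.
\end{corollary}

\begin{remark}\label{rem:growth}
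In the i.i.d.\ model, the proofs of Proposition \ref{prop:welfare}, Theorem \ref{thm:general}, and Corollary \ref{cor:ic} never use $\ell\le cn$. The number of types may thus grow arbitrarily fast, a possibility that Highsmith raises on the basis of simulations.
\end{remark}

\section{Conclusion}

Supporting prices account for both central results on DPM. An unbalanced allocation that prices support always admits a price cut and a transfer toward balance, and this gives existence. A worker never values a cheaper task above one she buys, and this gives welfare convergence. Both arguments rely on additive utility with positive values. They do not address complementarities or limits on the tasks a worker can hold.

\appendix

\section{Theory Appendix}\label{app:theory}

\proofof{Theorem \ref{thm:existence}}

\textbf{Step 1.} Choose an extremal supported allocation.

Use shares $q_{i,t}^x=q_i^x$ that do not depend on $t$. Let $\mathcal K$ be the set of nonnegative $(P,q)$ with
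\[
\sum_xP^x=1,\qquad \sum_iq_i^x=1,\qquad q_i^x\big[v_i(x)P^y-v_i(y)P^x\big]\ge0\quad\text{for all }i,x,y .
\]
This set is compact. It is nonempty, since worker 1 can hold everything at prices proportional to $v_1$. The last condition, applied to a holder of a type with $P^x>0$, shows that every price is positive. It therefore says exactly that workers hold only types they demand.

Choose $(P,q)\in\mathcal K$ to minimize $\max_iL_i(q_i)$ and, subject to that, the size of the set $H$ of workers who attain the maximum.

\textbf{Step 2.} All workloads are equal.

Suppose that $H\ne I$. Let $Z\neq\emptyset$ be the set of types held by workers in $H$, and let
\[
\tau:=\max_{j\notin H,\ x\in Z}\frac{v_j(x)}{\lambda_jP^x}\in(0,1],
\]
attained at $(j^*,x^*)$. Multiply the prices of the types in $Z$ by $\tau$, and compare the new value-to-price ratios with the original numbers $\lambda_i$.
\begin{itemize}
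\item For $i\in H$, every type she holds now has ratio $\lambda_i/\tau$, and no type has more.
\item For $j\notin H$, no ratio falls, and by the choice of $\tau$ none exceeds $\lambda_j$. For $j^*$, the ratio of $x^*$ equals $\lambda_{j^*}$.
\end{itemize}
So everyone still demands what she holds, and $j^*$ demands $x^*$. Move a small share of $x^*$ from a holder in $H$ to $j^*$, keeping $j^*$'s workload strictly below the maximum. After prices are rescaled to sum to one, the new pair lies in $\mathcal K$. It has either a smaller maximum workload, or the same maximum attained by fewer workers. This contradicts Step 1.

\textbf{Step 3.} Read off the equilibrium.

Every task is fully allocated, so the equal workloads are all $W_F/n>0$. Set $p_t^x:=F_t(x)P^x$ and $r_i:=1/(p\cdot q_i)$. By \eqref{eq:support}, $u_i(q_i')\le\lambda_i\,p\cdot q_i'$ for every bundle $q_i'\ge0$, whether or not it depends on $t$, with equality at $q_i$. Hence $u_i(q_i')>u_i(q_i)$ implies $p\cdot q_i'>p\cdot q_i=1/r_i$. $\blacksquare$

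\proofof{Lemma \ref{lem:support}}

(a) Every $p_t^x$ is positive, since a worker would gain by adding a free good. By market clearing, everything is allocated. Let $P^x:=\min_tp_t^x/F_t(x)$. Worker $i$'s utility per unit of money spent on $(x,t)$ is
\[
F_t(x)v_i(x)/p_t^x\le v_i(x)/P^x\le\lambda_i ,
\]
and some good attains $\lambda_i$. Every good she buys must attain it, or she could gain by moving her spending. This gives \eqref{eq:support}.

(b) The feasible utility vectors form a convex set disjoint from $(u_i(q_i))_i+\mathbb R^n_{++}$. By the separating hyperplane theorem, $q$ maximizes $\sum_i\mu_iu_i$ over feasible allocations for some nonzero $\mu\ge0$. Let $P^x:=\max_i\mu_iv_i(x)>0$. A maximizer allocates each $(x,t)$ in full, and only to workers who attain $P^x$. By balance every worker holds something. Thus $\mu_i>0$ for all $i$, and \eqref{eq:support} holds with $\lambda_i=1/\mu_i$. $\blacksquare$

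\proofof{Theorems \ref{thm:welfare} and \ref{thm:efficient}}

\textbf{Step 1.} Efficiency.

Let $P$ support the equilibrium allocation $q$. Let $a$ be a realization of DPM with arrivals $x_1,\dots,x_T$. For any feasible $q'$ and any assignment $a'$ of those arrivals, \eqref{eq:support} gives
\[
\sum_i\frac{u_i(q_i')}{\lambda_i}\le\sum_{t,x}F_t(x)P^x=\sum_i\frac{u_i(q_i)}{\lambda_i},\qquad
\sum_i\frac{U_i(a_i')}{\lambda_i}\le\sum_tP^{x_t}=\sum_i\frac{U_i(a_i)}{\lambda_i}.
\]
A Pareto improvement would violate the corresponding inequality.

\textbf{Step 2.} Balance.

Interim balance is part of the definition of equilibrium. The variable $W(a_i)$ is a sum of $T$ independent variables in $[0,1]$, so its variance is at most its mean $W_F/n\le T/n$. The Cauchy--Schwarz inequality gives $\pi^W\le\sqrt{T/n}$. With the horizon repeated $k$ times, $W(a_i)/k$ has mean $W_F/n$ and variance at most $T/(kn)\to0$. $\blacksquare$

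\section{Productivity Bound}\label{app:productivity}

\proofof{Theorem \ref{thm:binary}}

\textbf{Step 1.} DPM sorts workers by $V_i$.

Let $\gamma_i:=T\theta_i^x/N^x$. Balance gives $T\theta_i^y=N^y(1-\gamma_i)$, so $\gamma_i\in[0,1]$. Full allocation gives $\sum_i\gamma_i=\kappa$. By Lemma \ref{lem:support} and \eqref{eq:support}, $\gamma_i=1$ if $V_i>P^x/P^y$, and $\gamma_i=0$ if $V_i<P^x/P^y$. The $V_i$ are almost surely distinct, so the worker with the $k$-th largest has $\gamma_i=\eta_k$.

\textbf{Step 2.} The two inequalities hold.

For a random vector $A=(A^x,A^y)$, let $\Phi(A):=\frac nT\E[N^x\gamma_1A^x+N^y(1-\gamma_1)A^y]$. By \eqref{eq:prod}, Step 1, and symmetry across workers,
\[
\Prod(\pi_{DPM})=\Phi(\beta_1),\qquad \underline\Prod=\Phi(\E[\beta_1\mid B_1]),\qquad \Prod(\pi_R)=\Phi(\E\beta_1).
\]
The second identity uses that the worker ranked $k$ has $B_i=1$ with probability $h_k$. The third uses $n\E\theta_1^z=f^z$. Define
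\[
\Gamma:=\E[\gamma_1\mid V_1],\qquad D:=\tfrac nT\,\E[N^x\beta_1^x-N^y\beta_1^y\mid V_1].
\]
Both are non-decreasing in $V_1$, the first by Step 1 and the second by hypothesis. Given $V_1$, the variable $\gamma_1$ depends only on the other workers, so it is conditionally independent of $\beta_1$. After the common term $\frac nTN^y\E\beta_1^y$ is subtracted, the theorem reads
\[
\E[\Gamma D]\ \ge\ \E\big[\E[\Gamma\mid B_1]\,\E[D\mid B_1]\big]\ \ge\ \E\Gamma\,\E D .
\]
Two non-decreasing functions of one random variable have nonnegative covariance (Chebyshev's integral inequality). For the first inequality, apply this to $\Gamma$ and $D$ conditionally on $B_1$. For the second, apply it to $\E[\Gamma\mid B_1]$ and $\E[D\mid B_1]$, which are non-decreasing in $B_1$.

\textbf{Step 3.} The i.i.d.\ model satisfies the hypothesis.

Efron (1965) proves that if $R$ and $R'$ are independent with log-concave densities, and $\varphi$ is non-decreasing with $\varphi(R)$ integrable, then $\E[\varphi(R)\mid R+R']$ is non-decreasing in $R+R'$. Take $R=\log v_i(x)$, $R'=-\log v_i(y)$, and $\varphi=\psi\circ\exp$. Then $\E[\beta_i^x\mid V_i]=\E[\psi(v_i(x))\mid V_i]$ is non-decreasing in $V_i$. Exchanging $x$ and $y$ gives the other condition. $\blacksquare$

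\proofof{Proposition \ref{prop:welfare}}

Call $J\times Z\subseteq I\times X$ a \textit{block} if $|J|\ge\epsilon n$, $f(Z)\ge\epsilon$, and $v_i(y)\le b$ for all $(i,y)\in J\times Z$.

\textbf{Claim 1.} If an interim efficient and interim balanced allocation has $M_b>2\epsilon$, then a block exists.

Take supporting prices from Lemma \ref{lem:support}, and label the types so that $P^1\le\dots\le P^\ell$. Let $Z=\{1,\dots,z\}$ be the shortest initial segment with $f(Z)\ge\epsilon$. Let $J$ be the set of workers who hold some type $x\ge z$ with $v_i(x)\le b$. For such $i$ and $x$, and every $y\in Z$,
\[
v_i(y)\le\lambda_iP^y\le\lambda_iP^x=v_i(x)\le b .
\]
The types before $z$ have total mass below $\epsilon$. With unit weights, each worker holds mass $\sum_x\theta_i^x=1/n$. Hence $M_b\le\epsilon+|J|/n$, so $|J|>\epsilon n$ and $J\times Z$ is a block.

\textbf{Claim 2.} The probability that a block exists tends to zero.

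Let $\sigma_\ell$ be the maximum of $\Pr(\max_{y\in Z}v_1(y)\le b)$ over fixed sets $Z$ with $f(Z)\ge\epsilon$. Workers are i.i.d., so a union bound over all $(J,Z)$ gives
\begin{equation}\label{eq:union}
\Pr(\text{a block exists})\le2^{n+\ell}\sigma_\ell^{\,\epsilon n}.
\end{equation}
By Assumption \ref{as:diversity}(i), each such $Z$ contains at least $\epsilon\ell/\bar\rho$ types.

In the i.i.d.\ model, let $\alpha:=\Pr(v_1(x)\le b)<1$. Then \eqref{eq:union} is at most $2^{n+\ell}\alpha^{\epsilon^2n\ell/\bar\rho}$. This tends to zero whenever $n,\ell\to\infty$, at any relative rate.

In the correlated model, if $\max_{y\in Z}v_1(y)\le b$, then either worker 1's $K$ favorite types all miss $Z$, or $v_1^{(K+1)}\le b$. Reveal her favorites one at a time. While they miss $Z$, the next one lands in $Z$ with probability at least $\epsilon/(C\bar\rho)$, by (C1). So, for $K<\ell$,
\[
\sigma_\ell\le e^{-K\epsilon/(C\bar\rho)}+\Pr\big(v_1^{(K+1)}\le b\big).
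\]
Letting $\ell\to\infty$ and then $K\to\infty$, (C2) gives $\sigma_\ell\to0$. Since $\ell\le cn$, \eqref{eq:union} is at most $(2^{1+c}\sigma_\ell^{\,\epsilon})^n\to0$. $\blacksquare$

\proofof{Theorem \ref{thm:general}}

By \eqref{eq:prod} and Assumption \ref{as:monotone}, DPM's productivity is $\E\sum_{i,x}\theta_i^x\psi(v_i(x))$, and all terms are nonnegative.

In the two-type market, let $V^*:=\max\{v_1(x),v_1(y)\}$. Each worker holds mass $1/n$, so $\Prod(\pi^{2,\ell}_{DPM})\le\E\psi(V^*)$ for every $\ell$. The variable $\psi(V^*)$ is integrable and not almost surely constant, so it exceeds its mean with positive probability. Since $V^*<\bar V$ almost surely, some $b<\bar V$ has $\psi(b)>\E\psi(V^*)$.

In the $\ell$-type market, Theorem \ref{thm:welfare}, Proposition \ref{prop:welfare}, and $M_b\le1$ give $\E M_b\to0$ under DPM. Therefore
\[
\Prod(\pi^\ell_{DPM})\ge\psi(b)(1-\E M_b)\longrightarrow\psi(b)>\E\psi(V^*).\qquad\blacksquare
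\]

\proofof{Corollary \ref{cor:ic}}

Whatever she reports, $i$ receives $T/n$ tasks in expectation. Hence $0\le\hat u_i^\ell\le\bar V-\frac nTu_i(q_i)$, where $q$ is the allocation under truthful reports. By anonymity, for every $b\in(0,\bar V)$,
\[
\E\Big[\frac nTu_i(q_i)\Big]=\E\sum_{j,x}\theta_j^xv_j(x)\ge b(1-\E M_b)\longrightarrow b .
\]
So the nonnegative variable $\bar V-\frac nTu_i(q_i)$ has mean tending to zero, and Markov's inequality completes the proof. $\blacksquare$

\end{document}
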